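\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\NF}{\mathcal{NF}}

\title{Computing generating sets of lattice ideals:\\ a proof by colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof that the Project-and-Lift algorithm of
Hemmecke and Malkin computes a generating set of any lattice ideal. Earlier
proofs establish that the completion procedure returns a Gr\"obner basis and
then lift that basis. We replace both steps by one greedy argument: a colouring
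of the points that satisfy the next sign constraint extends, point by point, to
those that violate it. The only result we quote is Dickson's lemma. The same
argument also yields the Gr\"obner basis property, the correctness of the
Saturation algorithm, and the critical-pair criteria.
\end{abstract}

\section{Introduction}

This article concerns the computation of generators for the
\emph{lattice ideal} of a lattice $\Lat\subseteq\Z^n$. For a field $k$ and a set
$G\subseteq\Lat$, put
\[
J(G):=\langle X^{u^+}-X^{u^-}:u\in G\rangle\subseteq k[X_1,\dots,X_n],
\]
where $u^+,u^-\in\N^n$ are the positive and negative parts of $u$. The lattice
ideal is $I(\Lat):=J(\Lat)$. Given a finite set that spans $\Lat$ over $\Z$, one
seeks a finite $G$ with $J(G)=I(\Lat)$. Such sets are the Markov bases of
algebraic statistics \citep{DS}, and they are the input from which test sets for
integer programs are computed \citep{Thomas}.

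The Saturation algorithm of \citet{HS} and the algorithm of \citet{BLR} solve
this problem with all the variables present throughout. The Project-and-Lift
algorithm of \citet{HM} begins with a projection of $\Lat$ and restores the
missing variables one at a time. Their main result is that this algorithm
terminates and returns a generating set. They prove it for
$\Lat\cap\N^n=\{0\}$ in their Section~3.2, and for arbitrary lattices in their
Section~4.

Their proof has two stages. The first is a geometric form of Buchberger's
theory. Gr\"obner bases are characterized by reduction paths, and an arbitrary
path is turned into a reduction path by removing its peaks. The second stage
introduces Gr\"obner bases for a cost vector and transfers reduction paths from
the projected lattice to the lifted one. \citet{Malkin} follows the same plan
for truncated bases. For a textbook account see \citet{DHK}, and for related
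lifting methods see \citet{KM} and \citet{RS}. Algebraically, the second stage
amounts to the saturation property of reverse lexicographic orders
(\citealp{BS}; \citealp[Lemma~12.1]{Sturmfels}), but that route still needs
Buchberger's theorem as its first stage.

We use a single stage. A graph is connected when every colouring that agrees
across its edges is constant. Hence an induced subgraph of a connected graph is
connected if all its colourings extend to the whole graph. After completion they
do extend, by a greedy rule: each new point copies the colour of a lower
neighbour. This one induction (Lemma~\ref{lem:extend}) replaces the removal of
peaks, the characterization of Gr\"obner bases, and the lifting lemma. The proof
of the main theorem uses no Gr\"obner bases, no reduction paths, and no
uniqueness of normal forms.

Several ingredients are borrowed. The algorithms, the term orderings and the
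partially constrained fibres are those of \citet{HM}.
Lemma~\ref{lem:complete} is the standard bookkeeping for a completion procedure
\citep{B87}. The induction in Lemma~\ref{lem:extend} is a dual relative of the
lemma of \citet{Newman}, as proved by \citet{Huet}. Colourings with values in
$k$ form Macaulay's inverse system of $J(G)$. Their extension from the standard
monomials is a case of the canonical Cauchy problem, which \citet{Oberst} solves
by means of Gr\"obner bases. Our contribution is to prescribe the colours on a
half-space instead, so that a direct proof of extendability is already the
whole lifting step.

In Section~\ref{sec:colour}, we introduce colourings and prove the two lemmas on
completion. In Section~\ref{sec:compute}, we deduce the main theorem for
$\Lat\cap\N^n=\{0\}$, and in Section~\ref{sec:infinite}, we remove that
assumption. Section~\ref{sec:skip} justifies the criteria used in
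implementations and is not needed for the main theorem.

\section{Generating sets and colourings}\label{sec:colour}

We use the lemma of \citet{Dickson} in the following form: \emph{every infinite
sequence $a^1,a^2,\dots$ in $\N^m$ has indices $s<t$ with $a^s\le a^t$
component-wise.}

For $\tau\subseteq[n]:=\{1,\dots,n\}$, write $x\le_\tau y$ if $x_j\le y_j$ for
all $j\in\tau$, and let
\[
P_\tau:=\{x\in\Z^n:x\ge_\tau 0\}.
\]
A \textbf{fibre} of $P_\tau$ is a non-empty set $(b+\Lat)\cap P_\tau$ with
$b\in\Z^n$. A set $G\subseteq\Lat$ turns every subset of $\Z^n$ into a graph, in
which $x$ and $y$ are adjacent if $x-y\in\pm G$.

\begin{defn}
The set $G$ \textbf{connects} $P_\tau$ if every fibre of $P_\tau$ is connected.
It is a \textbf{generating set} of $\Lat$ if it connects $P_{[n]}=\N^n$.
A \textbf{$G$-colouring} of $D\subseteq\Z^n$ is a function on $D$ that takes
\emph{equal} values at adjacent points.
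\end{defn}

Two points are connected in $D$ if and only if every $G$-colouring of $D$ agrees
on them, since the indicator function of a connected component is a colouring.
Thus $G$ connects $P_\tau$ if and only if every $G$-colouring of $P_\tau$ is
constant on fibres. Note that $G$ connects $P_\emptyset=\Z^n$ exactly when it
spans $\Lat$.

This also recovers the known link with ideals. As a vector space, $J(G)$ is
spanned by the binomials $X^a-X^b$ with $a,b\in\N^n$ and $a-b\in G$. So the
linear forms vanishing on $J(G)$ are the $k$-valued $G$-colourings of $\N^n$,
and those vanishing on $I(\Lat)$ are the functions constant on fibres. Hence
$J(G)=I(\Lat)$ if and only if $G$ is a generating set.

Call $\tau$ \textbf{faithful} if the projection $u\mapsto u_\tau$ onto the
components in $\tau$ is injective on $\Lat$. In that case, the projection maps
each fibre of $P_\tau$ isomorphically, as a graph, onto a fibre of the projected
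lattice $\Lat_\tau$ in $\N^\tau$, and all fibres of $\Lat_\tau$ arise in this
way. So $G$ connects $P_\tau$ exactly when its projection generates $\Lat_\tau$.
We name each vector of $\Lat_\tau$ by its unique preimage in $\Lat$, so that
lifting needs no notation. Our $\tau$ is the complement of the set $\sigma$ of
\citet{HM}.

Fix a faithful $\tau$. A \textbf{term ordering} $\succ$ on $P_\tau$ is a
well-ordering of each fibre such that $x\succ y$ implies
$x+\gamma\succ y+\gamma$ for all $\gamma\in P_\tau$. An example is the
lexicographic comparison of $x_\tau$ and $y_\tau$. For $0\ne u\in\Lat$, exactly
one of $\pm u$ lies in $\Lat_\succ:=\{u\in\Lat:u^+\succ u^-\}$.

Given $G\subseteq\Lat_\succ$, draw an \textbf{arrow} $z\to z-u$ whenever $u\in G$
and both points lie in $P_\tau$, that is, whenever $z\ge_\tau u^+$. Every edge in
$P_\tau$ thus becomes an arrow. Translation by a vector of $P_\tau$ takes arrows
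to arrows. Each arrow is such a translate of some $u^+\to u^-$, and so it points
downwards in the ordering.

The \textbf{descendants} of $x$ are the points reached from $x$ by zero or more
arrows. A \textbf{sink} is a point with no outgoing arrow. Following arrows from
$x$ in any manner must end at a sink, which we denote by $\NF(x,G)$. It may
depend on the choices made.

\begin{alg}[Completion procedure]\label{alg:complete}\leavevmode\\
\underline{Input:} a term ordering $\succ$ on $P_\tau$ and a finite set
$S\subseteq\Lat$.\\
\underline{Output:} a finite set $G=\CP_\tau(\succ,S)\subseteq\Lat_\succ$ with
$S\setminus\{0\}\subseteq\pm G$ such that
\begin{equation}\tag{$\Diamond$}
\text{if $z\to x$ and $z\to y$, then $x$ and $y$ have a common descendant.}
\end{equation}
$G:=(\pm S)\cap\Lat_\succ$; \ $C:=G\times G$\\
\underline{while} $C\ne\emptyset$ \underline{do}\\
\hspace*{2em}remove a pair $(u,v)$ from $C$, and let
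$z^{uv}:=\max\{u^+,v^+\}$ component-wise\\
\hspace*{2em}$r:=\NF(z^{uv}-u,G)-\NF(z^{uv}-v,G)$\\
\hspace*{2em}\underline{if} $r\ne0$ \underline{then}\\
\hspace*{4em}choose the sign of $r$ so that $r\in\Lat_\succ$\\
\hspace*{4em}$C:=C\cup(\{r\}\times G)$; \ $G:=G\cup\{r\}$\\
\underline{return} $G$.
\end{alg}

\begin{lem}\label{lem:complete}
Algorithm~\ref{alg:complete} stops, and its output is as stated.
\end{lem}
\begin{proof}
Each new vector is a difference $r=a-b$ of two current sinks. As
$a,b\in P_\tau$, we have $r^+\le_\tau a$. As $a$ is a sink, no earlier $u\in G$
has $u^+\le_\tau r^+$. By Dickson's lemma, only finitely many vectors are added,
so the algorithm stops.

No vector is ever removed. Once $(u,v)$ has been treated, the two normal forms
are equal or joined by an arrow, so $z^{uv}-u$ and $z^{uv}-v$ have a common
descendant. If $z\to z-u$ and $z\to z-v$ with $u\ne v$, then
$z-z^{uv}\in P_\tau$, and translation by this vector gives $(\Diamond)$.
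\end{proof}

The next lemma carries the proof. Call $D\subseteq P_\tau$ \textbf{closed} if no
arrow leads out of $D$.

\begin{lem}\label{lem:extend}
If $G\subseteq\Lat_\succ$ satisfies $(\Diamond)$ and $D$ is closed, then every
$G$-colouring of $D$ extends to a $G$-colouring of $P_\tau$.
\end{lem}
\begin{proof}
Go through each fibre in increasing order. A point of $D$ keeps its colour. Any
other point $z$ copies the colour of some $y$ with $z\to y$, or gets an arbitrary
colour if it is a sink.

We show by induction on $z$ that the two ends of every arrow $z\to x$ have the
same colour. If $z\in D$, then $x\in D$, and this holds by assumption. Otherwise,
$z$ copied its colour along an arrow $z\to y$. By $(\Diamond)$, the points $x$ and
$y$ have a common descendant. The arrows leading from them to it all start below
$z$, so they preserve colour. Hence $x$ has the colour of $y$, which is that
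of $z$.
\end{proof}

\section{Computing a generating set}\label{sec:compute}

In this section, $\Lat\cap\N^n=\{0\}$, and we work with sets $\tau$ such that
$\Lat\cap P_\tau=\{0\}$. This combines the two conditions of \citet{HM}, namely
that $\tau$ is faithful and that $\Lat_\tau\cap\N^\tau=\{0\}$. It remains true
when $\tau$ grows. No two distinct points of a fibre are then comparable under
$\le_\tau$, so fibres are finite by Dickson's lemma.

For $i\in[n]$ and any term ordering $\succ$ on $P_\tau$, define on each fibre
\[
x\succ_i y\quad\Longleftrightarrow\quad
x_i<y_i,\ \text{ or }\ x_i=y_i\text{ and }x\succ y.
\]
As fibres are finite, $\succ_i$ is a term ordering. For $i\notin\tau$, it is the
ordering that \citet{HM} obtain from their cost vector $\bar\omega^i$. The
tie-breaker $\succ$ may be chosen afresh at each use. All that matters is that,
under $\succ_i$, \emph{the $i$th component never decreases along an arrow}.

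\subsection{The ``Project-and-Lift'' algorithm}

\begin{alg}[Project-and-Lift algorithm]\label{alg:pl}\leavevmode\\
\underline{Input:} a finite spanning set $S$ of $\Lat$.\\
\underline{Output:} a finite generating set $G$ of $\Lat$.\\[2pt]
choose $\tau$ with $\Lat\cap P_\tau=\{0\}$\\
compute from $S$ a finite set $G\subseteq\Lat$ that connects $P_\tau$\\
\underline{while} $\tau\ne[n]$ \underline{do}\\
\hspace*{2em}choose $i\notin\tau$\\
\hspace*{2em}$G:=\CP_\tau(\succ_i,G)$; \ $\tau:=\tau\cup\{i\}$\\
\underline{return} $G$.
\end{alg}

Any method may supply the initial set $G$. We verify two such methods, in
Sections~\ref{sec:sat} and~\ref{sec:infinite}.

\begin{thm}[Hemmecke and Malkin]\label{thm:main}
Whatever choices are made, Algorithm~\ref{alg:pl} stops and returns a generating
set of $\Lat$.
\end{thm}
\begin{proof}
It stops by Lemma~\ref{lem:complete}. Suppose that $G$ connects $P_\tau$, and let
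$G':=\CP_\tau(\succ_i,G)$. Then $G'$ also connects $P_\tau$. No arrow decreases
the $i$th component, so $P_{\tau\cup\{i\}}$ is closed in $P_\tau$. By
Lemma~\ref{lem:extend}, every $G'$-colouring of $P_{\tau\cup\{i\}}$ extends to
$P_\tau$, and is therefore constant on fibres. Thus $G'$ connects
$P_{\tau\cup\{i\}}$. By induction, the final set connects $\N^n$.
\end{proof}

\begin{exmp}
Let $\Lat$ be spanned by $u=(-1,1,1,-1)$ and $v=(0,-1,2,-1)$, and take
$\tau=\{1,2,3\}$ and $i=4$. The set $\{u,v\}$ connects $P_\tau$: adding copies of
$u$ and then of $v$ leads to the only point of the fibre with $x_1=x_2=0$. One
fibre consists of
\[
x=(1,0,1,0),\quad y=(0,2,0,0),\quad z=(0,1,2,-1),\quad z+v=(0,0,4,-2).
\]
Only $x$ and $y$ lie in $\N^4$. They are not adjacent, so they may be coloured
differently. Such a colouring does not extend, because $z\to x$ and $z\to y$.
Completion removes the obstruction by adding $\pm(x-y)$. The vectors $u$, $v$ and
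$x-y$ give the three quadrics defining the twisted cubic.
\end{exmp}

The statements about Gr\"obner bases, which precede the theorem in earlier
proofs, can now be read off. A set $G\subseteq\Lat_\succ$ is a
\textbf{Gr\"obner basis} on $P_\tau$ if arrows lead from every point to the least
point of its fibre. Equivalently, each fibre has only one sink.

\begin{cor}\label{cor:gb}
If $S$ connects $P_\tau$, then $\CP_\tau(\succ,S)$ is a Gr\"obner basis on
$P_\tau$.
\end{cor}
\begin{proof}
The sinks form a closed set without edges. Give each sink its own colour and
extend by Lemma~\ref{lem:extend}. The extension is constant on fibres.
\end{proof}

So one more completion turns the output of Algorithm~\ref{alg:pl} into a
Gr\"obner basis for any term ordering. Moreover, each set $G'$ in the proof of
Theorem~\ref{thm:main} is a Gr\"obner basis on $P_\tau$, and hence on the closed
subset $P_{\tau\cup\{i\}}$.

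\citet{HM} also characterize the sets that lift to generating sets. In our
notation, their statement is that $G$ connects $P_{\tau\cup\{i\}}$ if and only if
any two points $x,y$ of a fibre of $P_\tau$ are joined in that fibre by a path
whose $i$th component stays at least $\min\{x_i,y_i\}$. The ``if'' part is
immediate. For the converse, translate $x$ and $y$ by a multiple of the unit
vector $e^i$ so that this minimum is $0$.

\subsection{The ``Saturation'' algorithm}\label{sec:sat}

In practice, Hemmecke and Malkin obtain the initial set by the algorithm of
\citet{HS}. It keeps $\tau$ fixed, starts from $G:=S$, and sets
$G:=\CP_\tau(\succ_i,G)$ once for each $i\in\tau$.

\begin{lem}
If $S$ spans $\Lat$, then the resulting set connects $P_\tau$.
\end{lem}
\begin{proof}
Let $x,y\in P_\tau$ and $m\in\N$, and suppose that $x+me^i$ and $y+me^i$ are
connected in $P_\tau$ before step $i$. After that step, $D:=P_\tau+me^i$ is
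closed. By Lemma~\ref{lem:extend}, every colouring of $D$ agrees on the two
points, so they are connected in $D$. That is, $x$ and $y$ are connected in
$P_\tau$.

Any two points of a fibre are joined by an $S$-path in $\Z^n$. For large $m$, its
translate by $\sum_{i\in\tau}me^i$ lies in $P_\tau$. By the above, each step
removes one summand from the endpoints and keeps them connected in $P_\tau$.
\end{proof}

\section{What if the fibres are infinite?}\label{sec:infinite}

Now let $\Lat$ be arbitrary. Section~\ref{sec:colour} and the proof of
Corollary~\ref{cor:gb} did not use finiteness of the fibres. It served only to
make $\succ_i$ a well-ordering. Call $i\in[n]$ \textbf{unbounded} on $P_\tau$ if
some $p\in\Lat\cap P_\tau$ has $p_i>0$, and \textbf{bounded} otherwise. A
rational linear program decides which case holds and, after clearing
denominators, supplies $p$.

\begin{lem}\label{lem:bounded}
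If $\tau$ is faithful and $i$ is bounded on $P_\tau$, then the $i$th component is
bounded above on each fibre, and $\succ_i$ is a term ordering on $P_\tau$.
\end{lem}
\begin{proof}
Suppose that a fibre contains an infinite sequence with strictly increasing $i$th
components. By Dickson's lemma, it has a term $x$ and a later term $y$ with
$x\le_\tau y$. Then $p=y-x$ shows that $i$ is unbounded, a contradiction. So every
non-empty subset of a fibre has points with largest $i$th component, and the
$\succ$-least of these is its $\succ_i$-least point. Invariance under translation
is clear.
\end{proof}

For unbounded components we shift along $p$. This is the device of
\citet[Section~4]{HM} and \citet[Lemma~12.4]{Sturmfels}, applied to colourings.

\begin{lem}\label{lem:shift}
Let $\tau\subseteq\rho\subseteq[n]$. If $G$ connects $P_\tau$ and contains a vector
$p\in P_\tau$ with $p_j>0$ for all $j\in\rho\setminus\tau$, then $G$ connects
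$P_\rho$.
\end{lem}
\begin{proof}
Take a $G$-colouring of $P_\rho$. For $z\in P_\tau$, the points $z+mp$ with $m$
large lie in $P_\rho$ and share one colour. Give that colour to $z$. Points of
$P_\rho$ keep their colours, because $p\in P_\rho$. Adjacent points get equal
colours, because their translates are adjacent. So the colouring extends to
$P_\tau$, and it is therefore constant on fibres.
\end{proof}

This lemma also provides a starting point. Let $\tau$ index a maximal linearly
independent set of columns of the matrix whose rows are the vectors of $S$. Then
$\tau$ is faithful and $\Lat_\tau$ has full rank in $\Z^\tau$. Solving a linear
system therefore gives $q\in\Lat$ such that $q_\tau$ is a positive multiple of
$(1,\dots,1)$.

\begin{alg}[Project-and-Lift for arbitrary lattices]\label{alg:general}
\leavevmode\\
\underline{Input:} a finite spanning set $S$ of $\Lat$.\\
\underline{Output:} a finite generating set $G$ of $\Lat$.\\[2pt]
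choose $\tau$ and $q$ as above; \ $G:=S\cup\{q\}$\\
\underline{while} $\tau\ne[n]$ \underline{do}\\
\hspace*{2em}choose $i\notin\tau$\\
\hspace*{2em}\underline{if} some $p\in\Lat\cap P_\tau$ has $p_i>0$
\underline{then} $G:=G\cup\{p\}$\\
\hspace*{2em}\underline{else} $G:=\CP_\tau(\succ_i,G)$\\
\hspace*{2em}$\tau:=\tau\cup\{i\}$\\
\underline{return} $G$.
\end{alg}

\begin{thm}[Hemmecke and Malkin]
For every lattice $\Lat\subseteq\Z^n$, and whatever choices are made,
Algorithm~\ref{alg:general} stops and returns a generating set $G$ of $\Lat$.
Hence $J(G)=I(\Lat)$ over every field.
\end{thm}
\begin{proof}
Since $S$ connects $P_\emptyset$, Lemma~\ref{lem:shift} shows that $S\cup\{q\}$
connects $P_\tau$. The set $\tau$ stays faithful as it grows, and each iteration
preserves the property that $G$ connects $P_\tau$. For unbounded $i$, this is
Lemma~\ref{lem:shift}. For bounded $i$, the ordering $\succ_i$ is a term ordering
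by Lemma~\ref{lem:bounded}, and the proof of Theorem~\ref{thm:main}, including
termination, applies unchanged.
\end{proof}

The same proof allows the loop to start from any faithful $\tau$ and any finite
set connecting $P_\tau$. Also, every faithful set contains a maximal independent
set of columns. So Algorithm~\ref{alg:general}, halted early, supplies the
initial set for Algorithm~\ref{alg:pl}.

\section{Skipping critical pairs}\label{sec:skip}

Finally, we show that the three criteria of \citet[Section~5]{HM} may be used
together, with the pairs taken in any order. The first and third go back to
\citet{B79} and \citet{GM}; for the second, see also \citet{Lauritzen}. Let
$\tau$ be faithful, and list the vectors of $G$ in order of insertion. Rank the
pairs $(u,v)$ by $\sum_{j\in\tau}z^{uv}_j$, and break ties by the sum of the
positions of $u$ and $v$ in the list. The criteria for skipping $(u,v)$ are as
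follows.
\begin{enumerate}
\item No $j\in\tau$ has both $u_j>0$ and $v_j>0$.
\item The points $z^{uv}-u$ and $z^{uv}-v$ have respective descendants $x$ and $y$
with $x_j,y_j>0$ for some bounded $j\in\tau$.
\item Some $w\in G$ has $w^+\le_\tau z^{uv}$, and both $(u,w)$ and $(v,w)$ have
smaller rank than $(u,v)$.
\end{enumerate}
The third covers all four Gebauer--M\"oller cases listed by \citet{HM}.

\begin{lem}
Suppose that $S$ connects $P_\tau$. If Algorithm~\ref{alg:complete} skips any pairs
that meet these criteria, it still stops and returns a Gr\"obner basis on
$P_\tau$. In particular, $(\Diamond)$ still holds.
\end{lem}
\begin{proof}
The termination argument is unchanged. For a fibre $F$, let $d(F)\in\N$ be the
maximum on $F$ of the sum of the bounded components in $\tau$. It is finite by
Lemma~\ref{lem:bounded}. We show by induction on $d(F)$ that $F$ has only one sink.

If $x,y\in F$ are both positive in a bounded component $j\in\tau$, then $x-e^j$
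and $y-e^j$ lie in a fibre with smaller $d$ and descend to its only sink. So $x$
and $y$ have a common descendant. It follows that the heads of any two arrows
$z\to z-u$ and $z\to z-v$ in $F$ have a common descendant, unless the pair was
skipped by Criterion~3. For a treated pair, argue as in
Lemma~\ref{lem:complete}. For Criterion~1, take $z-u-v$. For Criterion~2,
translate the two descendants by $z-z^{uv}$ and use the observation just made.

Now give each sink of $F$ its own colour, and colour the rest of $F$ by the rule
of Lemma~\ref{lem:extend}. If some arrow changes colour, let $z$ be the least
point at which such an arrow starts. Then two arrows out of $z$ have heads $z-u$
and $z-v$ of different colours. Choose such a pair $(u,v)$ of least rank. By the
choice of $z$, these heads have no common descendant, so the pair was skipped by
Criterion~3, on account of some $w$. But $z\to z-w$, and $z-w$ differs in colour
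from $z-u$ or from $z-v$. This contradicts the minimality of the rank. We
therefore have a $G$-colouring of the connected graph $F$, and so $F$ has only
one sink.
\end{proof}

\end{document}
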